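\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\op}{\mathrm{op}}
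\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Sharp weak-type matrix-weighted bounds]{Sharp weak-type matrix-weighted bounds in the full range of variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we extend the matrix-weighted Hunt--Muckenhoupt--Wheeden theorem of Nieraeth and Penrod to every log-H\"older exponent with values in $[1,\infty]$. The endpoints call for a matrix form of the classical weak-type inequality. We give one, and prove that it characterizes the matrix $\calA_\pp$ condition, both for the maximal operator and, when the exponent is bounded, for Calder\'on--Zygmund operators. The main tool is a mixed weak-type estimate whose dependence on the weights is optimal for each exponent function.

For bounded exponents without any regularity, we deduce the weak-type inequalities from the boundedness of averages over disjoint cubes.
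\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine, among all log-H\"older exponents and all measurable matrix weights, exactly when the Christ--Goldberg maximal operator and Calder\'on--Zygmund operators satisfy weak-type and strong-type bounds. We also find the optimal size of these bounds. We first review the scalar and the matrix theory. The remaining definitions are collected in Section~\ref{sec:prelim}.

For $1<p<\infty$, Muckenhoupt \cite{Mu72} and Hunt, Muckenhoupt, and Wheeden \cite{HMW73} showed that the $A_p$ condition characterizes the weighted $L^p$ bounds for the maximal operator $M$ and for the Hilbert transform. Their theorems have a second half: for $1\le p<\infty$, the same condition characterizes the weak-type bounds. For a variable exponent the weight is treated as a multiplier, and the condition becomes
\[
[w]_{\calA_\pp}:=\sup_Q|Q|^{-1}\|w\chi_Q\|_\pp\|w^{-1}\chi_Q\|_\cpp<\infty.
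\]
For constant $p<\infty$ we have $[w]_{\calA_p}=[w^p]_{A_p}^{1/p}$. For log-H\"older exponents, Cruz-Uribe, Diening, and H\"ast\"o \cite{CDH11} and Cruz-Uribe, Fiorenza, and Neugebauer \cite{CFN12} extended Muckenhoupt's theorem to these weights. The latter paper includes the weak-type bound when $1\le p_-\le p_+<\infty$.

For matrix weights and constant $1<p<\infty$, the strong-type theory is due to Nazarov, Treil, and Volberg \cite{NT96,TV97,Vo97} and to Christ and Goldberg \cite{CG01,Go03}. Let $\F$ be $\R$ or $\mathbb C$. For us, a \emph{matrix weight} is any measurable map $W$ from $\R^n$ to the positive definite $d\times d$ matrices over $\F$; no integrability is assumed. Following Cruz-Uribe and Penrod \cite{CP23}, we write $W\in\calA_\pp$ if
\[
[W]_{\calA_\pp}:=\sup_Q|Q|^{-1}\Big\|\big\||W(x)W^{-1}(y)|_\op\chi_Q(y)\big\|_{L^\cpp_y}\chi_Q(x)\Big\|_{L^\pp_x}<\infty .
\]
A \emph{Calder\'on--Zygmund operator} $T$ is an $L^2$-bounded operator whose kernel satisfies the standard size estimate and the Dini smoothness estimate in both variables. It acts on vector-valued functions componentwise. An example is the Riesz transform $R_1$, with kernel $(x_1-y_1)/|x-y|^{n+1}$. We put
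\[
M_W\vf(x):=\sup_{Q\ni x}\fint_Q|W(x)W^{-1}(y)\vf(y)|\dd y,\qquad T_W\vf:=|W\,T(W^{-1}\vf)|.
\]
Nieraeth and Penrod \cite[Theorem~A]{NP25} proved the following. Let $\pp$ be log-H\"older continuous with $1<p_-\le p_+<\infty$, and let $|W|_\op\in L^1_\loc$ and $|W^{-1}|_\op\in L^\cpp_\loc$. Then $W\in\calA_\pp$ is equivalent to the $L^\pp$ bound for $M_W$, and to the $L^\pp$ bound for all $T_W$. Estimates on the corresponding Hardy spaces were later obtained by Chen, Yang, Yuan, and Zeng \cite{CYYZ26}.

The weak-type half of the classical theorems is harder even to state, because a matrix weight does not define a measure. The usual substitute, studied for constant exponents in \cite{CIMPR21,CS23}, is the \emph{multiplier} inequality $T_W:L^p\to L^{p,\infty}$. This does not characterize the Muckenhoupt condition even when $d=1$, see \cite{MW77}. Weak-type characterizations are known for an auxiliary maximal operator \cite{CIMPR21} and for the convex-set valued maximal operator \cite{Ni24}, but we know of none for singular integrals. We propose to compare the output of the operator with a constant vector in the norm $|W(x)\,\cdot\,|$.

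\begin{definition}\label{def:weak}
Call $\vf\in L^\pp(\R^n;\F^d)$ \emph{admissible} if $W^{-1}\vf$ is bounded and compactly supported. Let $S$ be $M$ or a Calder\'on--Zygmund operator. We say that $S$ is of \emph{strong type} on $L^\pp_W$ if $\|S_W\vf\|_\pp\le C\|\vf\|_\pp$ for all admissible $\vf$. We say that it is of \emph{weak type} on $L^\pp_W$ if
\[
\big\||W\vu|\,\chi_{\{S_W\vf>|W\vu|\}}\big\|_\pp\le C\|\vf\|_\pp
\]
for all admissible $\vf$ and all $\vu\in\F^d$.
\end{definition}

Strong type implies weak type. For $d=1$, weak type is exactly the classical inequality $\|tw\chi_{\{|Sg|>t\}}\|_\pp\le C\|wg\|_\pp$. Weak type for the block weight $W\oplus1$ implies the multiplier inequality for $W$. Bounds for admissible functions extend to all of $L^\pp$, by monotone convergence for $M$ and by density for $T$ when $p_+<\infty$.

Our main result covers the whole range of exponents.

\begin{TheoremLetter}\label{thm:A}
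Let $1/\pp\in LH(\R^n)$ with $1\le p_-\le p_+\le\infty$, and let $W$ be a matrix weight. Then the following hold on $L^\pp_W$:
\begin{enumerate}[(i)]
\item $M$ is of weak type if and only if $W\in\calA_\pp$;
\item $M$ is of strong type if and only if $W\in\calA_\pp$ and $p_->1$;
\item every Calder\'on--Zygmund operator is of weak type if and only if $R_1$ is, if and only if $W\in\calA_\pp$ and $p_+<\infty$;
\item every Calder\'on--Zygmund operator is of strong type if and only if $R_1$ is, if and only if $W\in\calA_\pp$ and $1<p_-\le p_+<\infty$.
\end{enumerate}
\end{TheoremLetter}

Parts (ii) and (iv) contain \cite[Theorem~A]{NP25}. The proof given there bounds an auxiliary maximal operator on both $L^\pp$ and $L^\cpp$, which confines it to $1<p_-\le p_+<\infty$. We rely instead on a mixed weak-type inequality, of the kind studied for scalar weights in \cite{Sa85,CMP05,LOP19}. For a scalar weight $v$, set
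\[
\|g\|_{\pp,v}:=\sup_{t>0}\|tv\chi_{\{|g|>tv\}}\|_\pp\le\|g\|_\pp .
\]

\begin{TheoremLetter}\label{thm:B}
Let $1/\pp\in LH(\R^n)$, $K\ge2$, and $1\le L\le K$. Put
\[
\Phi(q):=\min\{K^2L,K^{q'}\},\qquad 1\le q\le\infty.
\]
If $[W]_{\calA_\pp}\le K$ and $[v]_{\calA_\pp}\le L$, then for all admissible $\vf$ and all Calder\'on--Zygmund operators $T$ we have
\begin{align}
\|M_W\vf\|_{\pp,v}&\lesssim\Phi(p_-)\|\vf\|_\pp,\label{eq:BM}\\
\|T_W\vf\|_{\pp,v}&\lesssim\max_{p_-\le q\le p_+}K^{q-1}\Phi(q)\,\|\vf\|_\pp\qquad\text{if }p_+<\infty.\label{eq:BT}
\end{align}
If $p_->1$, both estimates also hold with $\|\cdot\|_\pp$ on the left and $K^{q'}$ in place of $\Phi(q)$. The constants depend only on $n$, $d$, $\pp$, and $T$.

All four estimates are optimal. For every such $\pp$ with $p_-<\infty$, every $d\ge2$, and all $K$ and $L$, each of them is attained up to a constant factor, with $T=R_1$, by weights satisfying $[W]_{\calA_\pp}\lesssim K$ and $[v]_{\calA_\pp}\lesssim L$. When $L=1$, one can take $v=1$.
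\end{TheoremLetter}

The choices $v=1$ and $v=|W\vu|$ give the following powers of $[W]_{\calA_\pp}$, where $q$ ranges over $[p_-,p_+]$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
 & M & T\\ \hline
\text{multiplier weak type}&\min\{2,(p_-)'\}&\max_q\,(q-1+\min\{2,q'\})\\
\text{weak type}&\min\{3,(p_-)'\}&\max_q\,(q-1+\min\{3,q'\})\\
\text{strong type}&(p_-)'&\max_q\,(q-1+q')
\end{array}
\]
None of them can be lowered if $d\ge3$ and $p_-<\infty$. For the middle row, this follows by taking $L=K$ and passing to $W\oplus v$. In particular, for $p\equiv1$ the sharp weak-type bound is cubic, whereas the sharp multiplier bound is quadratic.

For constant exponents the first and third rows are known. The upper bounds are in \cite{CIM18,CIMPR21,CS23,IM19,LLOR24b,NPTV17}, and lower bounds are in \cite{BYY26a,BYY26b,CL26,DPTV24,JQWX26,LLOR24a,LLOR24b}. For variable exponents, the strong-type bounds of \cite{NP25} are given by an unspecified increasing function of $[W]_{\calA_\pp}$. They rest on the reverse H\"older inequality of \cite{CP24}, in which the powers of the characteristic depend on the log-H\"older constants.

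The idea behind Theorem~\ref{thm:B} is to freeze the exponent at a scale that depends on $K$. On a cube of side length at most $K^{-1}(1+\dist(Q,0))$, the function $K^{1/p(x)}$ is essentially constant. The remaining cubes consist of about $\log K$ disjoint families and of a chain around the origin, and the chain is governed by $p_\infty$.

Some regularity of $\pp$ is needed in Theorem~\ref{thm:A}, even for $W=1$; see \cite[Section~5.3]{DHHR11}. Our last result removes it from the weak-type bounds, at the price of testing on disjoint families of cubes, as in \cite{Di05,Ni24}.

\begin{TheoremLetter}\label{thm:C}
Let $\pp$ be any exponent function with $1\le p_-\le p_+<\infty$, and let $W$ be a matrix weight. Suppose that for all finite families $\calQ$ of disjoint cubes and all admissible $\vf$ we have
\begin{equation}\label{eq:strongA}
\Big\|\sum_{Q\in\calQ}\chi_QW\fint_QW^{-1}\vf\Big\|_\pp\le C_0\|\vf\|_\pp .
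\end{equation}
Then $M$ and all Calder\'on--Zygmund operators are of weak type on $L^\pp_W$.
\end{TheoremLetter}

Weak type cannot be replaced by strong type here even if $p_->1$, by a scalar example of Gon\c{c}alves, Oikari, and Roberts \cite{GOR26}.

The paper is arranged as follows. Section~\ref{sec:prelim} contains the facts we need about variable Lebesgue spaces, and Section~\ref{sec:weights} those about $\calA_\pp$ weights. In Section~\ref{sec:sparse} we prove the main estimate for sparse operators, and in Section~\ref{sec:examples} we construct the extremal weights. Theorems~\ref{thm:A}, \ref{thm:B}, and \ref{thm:C} are proved in Section~\ref{sec:main}.

Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $\ve_1,\dots,\ve_d$ is the standard basis of $\F^d$. We write $F(E)=\int_EF$. The constants $c$ and $C$, and those implicit in $\lesssim$ and $\approx$, may depend on $n$, $d$, $\pp$, and $T$. They depend on a weight only in Subsections~\ref{sec:proofA} and \ref{sec:proofC}.

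\section{Preliminaries}\label{sec:prelim}

Our reference for variable Lebesgue spaces is \cite{DHHR11}. Given a measurable function $\pp:\R^n\to[1,\infty]$, called an exponent function, we write
\[
\alpha:=1/\pp,\qquad 1/\cpp:=1-\alpha,\qquad\alpha_Q:=\fint_Q\alpha .
\]
The essential infimum and supremum of $\pp$ on $E$ are $p_-(E)$ and $p_+(E)$, and $p_\pm=p_\pm(\R^n)$. With the convention $0^0=1$, we set
\[
\|g\|_\pp:=\inf\Big\{\lambda>0:|g|\le\lambda H^\alpha\text{ for some }H\ge0\text{ with }\int H\le1\Big\}.
\]
This is the Luxemburg norm if $\pp$ is finite, and it is equivalent to each of the usual norms in general. It has the Fatou property, and $\int|gh|\le2\|g\|_\pp\|h\|_\cpp$. Conversely, $\|g\|_\pp\approx\sup\{\int|gh|:\|h\|_\cpp\le1\}$; see \cite[Section~3.2]{DHHR11}. If $p(x)\le\bar p<\infty$ wherever $g(x)\ne0$, then $\|g\|_\pp=1$ if and only if $\int|g|^{p(x)}\dd x=1$, and
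\begin{equation}\label{eq:modular}
\|g\|_\pp^{\bar p}\le\int|g|^{p(x)}\dd x\qquad\text{whenever }\|g\|_\pp\le1.
\end{equation}

We write $1/\pp\in LH(\R^n)$ if, for some $p_\infty\in[1,\infty]$,
\[
|\alpha(x)-\alpha(y)|\le\frac{C}{\log(e+|x-y|^{-1})},\qquad\Big|\alpha(x)-\frac1{p_\infty}\Big|\le\frac{C}{\log(e+|x|)}.
\]
In this case $1/\cpp\in LH(\R^n)$ and $[1]_{\calA_\pp}\lesssim1$, see \cite[Section~4.5]{DHHR11}.

Put $r_Q:=1+\dist(Q,0)$. We call a cube \emph{local} if $\ell(Q)\le r_Q$, and then we set $\tau_Q:=(\ell(Q)/r_Q^2)^{n+1}$. Subcubes of local cubes are local. The first lemma says that on local cubes the exponent can be frozen at the cost of summable errors.

\begin{lemma}\label{lem:local}
Let $1/\pp\in LH(\R^n)$. The sum of $\tau_Q$ over the local cubes of a dyadic grid is at most $C$. If $Q$ is local, then $\osc_Q\alpha\lesssim1/\log(e+\tau_Q^{-1})$. Consequently, if $\tau_Q\lesssim t\lesssim1$, then $t^{\alpha(x)}\approx t^{\alpha_Q}$ on $Q$, and for $g$ supported in $Q$,
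\begin{equation}\label{eq:freeze}
\|g\|_\pp\lesssim t^{\alpha_Q}\iff|g|\lesssim H^\alpha\text{ for some }H\ge0\text{ with }\int H\le t .
\end{equation}
\end{lemma}
\begin{proof}
For $i,k\ge0$, the grid has at most $C2^{kn}$ cubes with $2^i\le r_Q<2^{i+1}$ and $\ell(Q)=2^{i-k}$. Each has $\tau_Q\le2^{-(i+k)(n+1)}$, so the sum converges. The two log-H\"older conditions bound $\osc_Q\alpha$ by $C/\log(e+\ell(Q)^{-1})$ and by $C/\log(e+r_Q)$, which gives the second claim. The rest follows from this and the definition of the norm.
\end{proof}

For large cubes we use a form of H\"ast\"o's local-to-global principle \cite{Ha09}. Let $B_j:=[-2^j,2^j)^n$ for $j\ge0$, let $B_{-1}:=\emptyset$, and let $A_j:=B_j\setminus B_{j-1}$.

\begin{lemma}\label{lem:annuli}
If $1/\pp\in LH(\R^n)$, then $\|g\|_\pp\approx\big\|(\|g\chi_{A_i}\|_\pp)_{i\ge0}\big\|_{\ell^{p_\infty}}$.
\end{lemma}
\begin{proof}
We have $t^{\alpha(x)}\approx t^{1/p_\infty}$ for $x\in A_i$ and $2^{-i}\le t\le2$. If $|g|\le H^\alpha$ with $\int H\le1$, it follows that $\|g\chi_{A_i}\|_\pp\lesssim(H(A_i)+2^{-i})^{1/p_\infty}$. Conversely, if the sequence has norm at most $1$, then $\|g\chi_{A_i}\|_\pp\le t_i^{1/p_\infty}$ for some $t_i\in[2^{-i},2]$ with $\sum t_i\le3$. Hence $|g|\lesssim H_i^\alpha$ on $A_i$ with $\int H_i\le t_i$, and $|g|\lesssim(\sum H_i)^\alpha$.
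\end{proof}

We also record a standard consequence of the Calder\'on--Zygmund decomposition.

\begin{lemma}\label{lem:chain}
Let $E\subseteq Q$ with $|E|\le2^{-(n+1)J}|Q|$, where $J\ge1$ is an integer. Then, up to null sets, $E\subseteq\Omega_1\subseteq\dots\subseteq\Omega_J\subseteq Q$, where each $\Omega_j$ is a disjoint union of cubes, and $|R\cap\Omega_{j-1}|\le|R|/2$ for each cube $R$ of $\Omega_j$, $j\ge2$.
\end{lemma}
\begin{proof}
Let $\Omega_j$ consist of the maximal dyadic subcubes $R$ of $Q$ with $|E\cap R|>2^{-(n+1)j}|R|$. These are proper subcubes, so $|E\cap R|\le2^{n-(n+1)j}|R|$. Thus $|R\cap\Omega_{j-1}|\le2^{(n+1)(j-1)}|E\cap R|\le|R|/2$.
\end{proof}

\section{\texorpdfstring{$\calA_\pp$}{Ap(.)} weights}\label{sec:weights}

We start with reducing operators, for which $\pp$ may be arbitrary. Suppose that $|E|>0$ and $|W|_\op\chi_E\in L^\pp$. By John's theorem, applied to the norm $\vu\mapsto\||W\vu|\chi_E\|_\pp$, there is a positive definite matrix $\calW_E$ such that
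\begin{equation}\label{eq:reducing}
\big\||WU|_\op\chi_E\big\|_\pp\approx|\calW_EU|_\op\qquad\text{for every matrix }U.
\end{equation}
See \cite{Go03,CP23}; note that we do not normalize by the measure of $E$. We write $\overline\calW_E$ for the corresponding matrix of $W^{-1}$ and $\cpp$. We will use that $|UV|_\op=|VU|_\op$ for Hermitian $U$ and $V$. The next two lemmas are essentially contained in \cite{CP23}. We prove them because we do not assume local integrability.

\begin{lemma}\label{lem:split}
Let $[W]_{\calA_\pp}\le K$. Then $|W|_\op\in L^\pp_\loc$. For bounded sets $E$ of positive measure and cubes $Q$, the functions
\[
\omega_E:=|W\calW_E^{-1}|_\op\chi_E,\qquad\omega_Q':=(K|Q|)^{-1}|W^{-1}\calW_Q|_\op\chi_Q
\]
satisfy $\|\omega_E\|_\pp\approx1$, $\|\omega'_Q\|_\cpp\lesssim1$, and
\begin{equation}\label{eq:split}
|W(x)W^{-1}(y)|_\op\le K|Q|\,\omega_Q(x)\omega_Q'(y),\qquad x,y\in Q.
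\end{equation}
Moreover, $[|WU|_\op]_{\calA_\pp}\le K$ and $[|W^{-1}U|_\op]_{\calA_\cpp}\lesssim K$ for every matrix $U\neq0$.
\end{lemma}
\begin{proof}
The inner norm in the definition of $[W]_{\calA_\pp}$ is finite for some $x$, so $|W^{-1}|_\op\chi_Q\in L^\cpp$. That norm is therefore comparable to $|W(x)\overline\calW_Q|_\op$. Hence $|W|_\op\chi_Q\in L^\pp$, and
\[
[W]_{\calA_\pp}\approx\sup_Q|Q|^{-1}|\calW_Q\overline\calW_Q|_\op\approx[W^{-1}]_{\calA_\cpp}.
\]
The norm estimates now follow from \eqref{eq:reducing}, and \eqref{eq:split} follows by inserting $\calW_Q^{-1}\calW_Q$. Finally, $w=|WU|_\op$ satisfies $w(x)/w(y)\le|W(x)W^{-1}(y)|_\op$, and similarly for $W^{-1}$.
\end{proof}

\begin{lemma}\label{lem:average}
If \eqref{eq:strongA} holds whenever $\calQ$ is a single cube, then $W\in\calA_\pp$.
\end{lemma}
\begin{proof}
Take $\vf=W\ve_i\chi_E$, where $E\subseteq Q$ is a set of positive measure on which $W$ is bounded. This shows that $|W|_\op\chi_Q\in L^\pp$. The hypothesis then reads $|\int_Q\calW_QW^{-1}\vf|\lesssim C_0|Q|\|\vf\|_\pp$. By duality and monotone convergence, $\||\calW_QW^{-1}|_\op\chi_Q\|_\cpp\lesssim C_0|Q|$. Since $|W(x)W^{-1}(y)|_\op\le|W(x)\calW_Q^{-1}|_\op|\calW_QW^{-1}(y)|_\op$, we get $[W]_{\calA_\pp}\lesssim C_0$.
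\end{proof}

For the rest of this section, let $1/\pp\in LH(\R^n)$, and let $w$ be a scalar weight with $[w]_{\calA_\pp}\le K$, where $K\ge1$. H\"older's inequality gives
\begin{equation}\label{eq:doubling}
\|w\chi_Q\|_\pp\le4K\|w\chi_E\|_\pp\qquad\text{if }E\subseteq Q,\ |E|\ge|Q|/2 .
\end{equation}
Part (b) of the next lemma takes the place of the reverse H\"older inequality of \cite{CP24}.

\begin{lemma}\label{lem:RH}
Let $Q$ be a local cube with $p_+(Q)\le\bar p<\infty$, and let $E\subseteq Q$. Then the following hold, with constants that also depend on $\bar p$.
\begin{enumerate}[(a)]
\item If $\tau_Q\lesssim\int_Qw^{p(x)}\dd x\lesssim1$ and $|E|\ge|Q|/2$, then
\[
\int_Ew^{p(x)}\dd x\gtrsim K^{-p_+(Q)}\int_Qw^{p(x)}\dd x.
\]
\item $\|w\chi_E\|_\pp\lesssim(|E|/|Q|)^{cK^{-p_+(Q)}}\|w\chi_Q\|_\pp$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $t=\int_Qw^{p(x)}\dd x$, so that $\|t^{-\alpha}w\chi_Q\|_\pp=1$. By Lemma~\ref{lem:local} and \eqref{eq:doubling}, $\|t^{-\alpha}w\chi_E\|_\pp\gtrsim1/K$. Now apply \eqref{eq:modular}.

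For (b), assume that $\|w\chi_Q\|_\pp=1$, and let $\mathrm d\mu=(w^{p(x)}+|Q|^{-1})\dd x$, so that $\mu(Q)=2$. Let $R\subseteq Q$ be a cube, and let $G\subseteq R$ with $|G|\ge|R|/2$. If $\int_Rw^{p(x)}\dd x\le|R|/|Q|$, then $\mu(G)\ge\mu(R)/4$. Otherwise (a) applies to $R$, because $|R|/|Q|\ge(\ell(R)/r_R)^n\ge\tau_R$. In both cases $\mu(G)\ge\varepsilon\mu(R)$ with $\varepsilon=cK^{-p_+(Q)}$.

The sets of Lemma~\ref{lem:chain} therefore satisfy $\mu(\Omega_{j-1})\le(1-\varepsilon)\mu(\Omega_j)$. So $\mu(E)\le2(1-\varepsilon)^{J-1}$ whenever $|E|\le2^{-(n+1)J}|Q|$. Since $\|w\chi_E\|_\pp^{\bar p}\le\mu(E)$ by \eqref{eq:modular}, this proves (b).
\end{proof}

\begin{lemma}\label{lem:growth}
Let $q=p_\infty<\infty$ and $\delta=cK^{-q}$ with $c$ small enough. Then for all $j\ge0$,
\[
\sum_{i\le j}e^{2\delta(j-i)}\|w\chi_{A_i}\|_\pp^q\lesssim\|w\chi_{B_j}\|_\pp^q .
\]
In particular, $\|w\chi_{B_i}\|^q_\pp\lesssim e^{-2\delta(j-i)}\|w\chi_{B_j}\|^q_\pp$ for $i\le j$.
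\end{lemma}
\begin{proof}
Let $s_i=\sum_{l\le i}\|w\chi_{A_l}\|_\pp^q$. By Lemma~\ref{lem:annuli} and \eqref{eq:doubling},
\[
s_i\approx\|w\chi_{B_i}\|_\pp^q\le(4K)^q(s_i-s_{i-1}).
\]
Hence $s_i\le e^{-3\delta(j-i)}s_j$ for $i\le j$. For each integer $m\ge0$, the terms with $m\le\delta(j-i)<m+1$ contribute at most $e^{2m+2}e^{-3m}s_j$. Summing over $m$ finishes the proof.
\end{proof}

\section{Sparse operators}\label{sec:sparse}

We call a finite subset $\calS$ of a dyadic grid \emph{sparse} if, for each $Q\in\calS$, the cubes of $\calS$ strictly inside $Q$ cover at most half of $Q$. Given $W$ and an admissible $\vf$, we write
\[
g_Q(x):=\chi_Q(x)\fint_Q|W(x)W^{-1}(y)\vf(y)|\dd y .
\]
Consider the convex body $\mathcal K_Q=\{\fint_Q\varphi W^{-1}\vf:|\varphi|\le1\}$. Its John ellipsoid is the image of the unit ball under a matrix $U_Q$. The columns of $U_Q$ lie in $\mathcal K_Q$, and
\begin{equation}\label{eq:john}
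g_Q(x)\approx\sup_{\vu\in\mathcal K_Q}|W(x)\vu|\approx|W(x)U_Q|_\op,\qquad x\in Q.
\end{equation}

\begin{lemma}\label{lem:domination}
Let $\|\cdot\|$ be $\|\cdot\|_\pp$ or $\|\cdot\|_{\pp,v}$, where $\pp$ and $v$ are arbitrary. Then
\[
\|M_W\vf\|\lesssim\sup_{\calS\text{ sparse}}\Big\|\sup_{Q\in\calS}g_Q\Big\|,\qquad\|T_W\vf\|\lesssim\sup_{\calS\text{ sparse}}\Big\|\sum_{Q\in\calS}g_Q\Big\| .
\]
\end{lemma}
\begin{proof}
Call a dyadic family $\calS$ Carleson if $\sum_{R\in\calS,R\subseteq Q}|R|\le C|Q|$ for all $Q\in\calS$. By the convex body domination theorem of \cite{NPTV17} and the one-third trick, there are $3^n$ Carleson families $\calS_i$ such that
\[
T(W^{-1}\vf)(x)\in C\sum_i\sum_{Q\in\calS_i}\chi_Q(x)\mathcal K_Q\qquad\text{for a.e. }x.
\]
Thus $T_W\vf\lesssim\sum_i\sum_{Q\in\calS_i}g_Q$.

Similarly, $M_W\vf$ is controlled by the suprema of $g_Q$ over finitely many dyadic grids. By \cite[Theorem~C]{Ni24}, each finite dyadic family $\mathcal F$ has a Carleson subfamily $\calS$ with the following property: for a.e.\ $x$, the bodies $\mathcal K_Q$ with $x\in Q\in\mathcal F$ lie in $C$ times the closed convex hull of those with $x\in Q\in\calS$. By \eqref{eq:john}, $\sup_{Q\in\mathcal F}g_Q\lesssim\sup_{Q\in\calS}g_Q$.

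Both functionals are quasi-norms with the Fatou property, so we may pass to finite families. In a Carleson family, the $m$th generation below $Q$ has measure at most $C|Q|/m$. Sorting the generations modulo $\lceil2C\rceil$ therefore splits a finite Carleson family into boundedly many sparse ones.
\end{proof}

To treat both operators at once, we let $\bigoplus$ denote either a supremum or a sum. For the supremum we put $\Theta(q):=1$. For the sum we put $\Theta(q):=K^{q-1}$ and assume that $p_+<\infty$.

\begin{proposition}\label{prop:main}
Let $\pp$, $K$, $L$, $W$, and $v$ be as in Theorem~\ref{thm:B}, with $p_-<\infty$. Let $\calS$ be sparse, and let $\vf$ be admissible with $\|\vf\|_\pp<1$. Then, with maxima taken over $q\in[p_-,p_+]$, the following hold.
\begin{enumerate}[(a)]
\item There are a set $Z$ and a function $h\ge0$ with $\|v\chi_Z\|_\pp+\|h\|_\pp\lesssim1$ and
\[
\bigoplus_{Q\in\calS}g_Q\lesssim\max_q\Theta(q)\Phi(q)\,(v+h)\qquad\text{outside }Z.
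\]
\item If $p_->1$, then $\big\|\bigoplus_{Q\in\calS}g_Q\big\|_\pp\lesssim\max_q\Theta(q)K^{q'}$.
\end{enumerate}
\end{proposition}

In the proof of (a) we sort the cubes by the size of an average. This is a familiar device in weak-type estimates; see for instance \cite{CR20,LLOR24b}.

\begin{proof}
We may assume that $K$ exceeds any given constant. Call $q\in[p_-,p_+]$ \emph{strong} if we are proving (b) or if $\Phi(q)=K^{q'}$, and call it \emph{weak} otherwise. A strong $q$ satisfies $q'\le3$ in case (a) and $q'\le(p_-)'$ in case (b). A weak $q$ satisfies $q<2$ and $\Phi(q)=K^2L$.

Choose $F\ge0$ with $|\vf|\le F^\alpha$ and $\int F\le1$. Add to $F$ the function $\sum\tau_Q|Q|^{-1}\chi_Q$, where the sum runs over the local cubes of the grid. By Lemma~\ref{lem:local} we still have $\int F\lesssim1$, and now $\sum_{Q\subseteq P}\tau_Q\le F(P)$ for every local cube $P$ of the grid. By Lemma~\ref{lem:split}, every cube satisfies
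\[
g_Q\le Ka_Q\omega_Q,\qquad\text{where }a_Q:=\int_Q\omega_Q'|\vf|\lesssim\|\vf\chi_Q\|_\pp\le1 .
\]
For local cubes of the grid, \eqref{eq:freeze} gives $a_Q\lesssim b_Q:=F(Q)^{\alpha_Q}$.

We say that $Q\in\calS$ is \emph{small} if $\ell(Q)\le r_Q/K$, \emph{medium} if $r_Q/K<\ell(Q)\le r_Q$, and \emph{large} otherwise. It suffices to prove the proposition for each class separately.

\medskip\noindent\emph{Step 1: medium cubes.}
If $Q$ is local and $x\in Q$, then $r_Q\approx1+|x|$. Thus each point lies in at most $C\log K$ medium cubes, and the sum of $F(Q)$ over these cubes is at most $C\log K$. By \eqref{eq:freeze}, $b_Q\omega_Q\lesssim H_Q^\alpha$ with $\int H_Q\le F(Q)$. Hence
\[
\Big\|\sum_{Q\text{ medium}}g_Q\Big\|_\pp\lesssim K\log K\,\Big\|\Big(\sum_{Q\text{ medium}}H_Q\Big)^\alpha\Big\|_\pp\lesssim K\log^2K .
\]
Since $(p_-)'>1$, this is at most $C\Phi(p_-)$, which suffices for both (a) and (b).

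\medskip\noindent\emph{Step 2: small cubes.}
Fix a maximal small cube $P\in\calS$, and put $q=1/\alpha_P$. In this step $Q$ ranges over the cubes of $\calS$ contained in $P$, all of which are small. We will find $H_P\ge0$ and, for weak $q$, a set $Z_P\subseteq P$ such that $\int_PH_P\lesssim F(P)$, $\int_{Z_P}v^{p(x)}\dd x\lesssim F(P)$, and
\begin{equation}\label{eq:goal}
\bigoplus_Qg_Q\lesssim
\begin{cases}
\Theta(q)K^{q'}H_P^\alpha&\text{on }P,\text{ if $q$ is strong},\\
\Theta(q)K^2L\,(v+H_P^\alpha)&\text{on }P\setminus Z_P,\text{ if $q$ is weak}.
\end{cases}
\end{equation}
The cubes $P$ are disjoint, so we can then take $Z=\bigcup Z_P$ and $h=(\sum H_P\chi_P)^\alpha$.

As $\tau_P\le1/K$, Lemma~\ref{lem:local} gives $\osc_P\alpha\lesssim1/\log K$. Thus $K^{\alpha(x)}\approx K^{1/q}$ and $L^{\alpha(x)}\approx L^{1/q}$ on $P$. If $q$ is weak or $\bigoplus$ is a sum, then $q\lesssim1$. In that case, since $K$ is large, we also have $p(x)\le2q$, $K^{p(x)}\approx K^q$, and $L^{p(x)}\approx L^q$ on $P$. In the same way, if $q$ is strong, then $p'(x)\le2q'$ and $K^{p'(x)}\approx K^{q'}$ on $P$.

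Let $\kappa_Q(x)$ be the number of cubes $R\in\calS$ with $x\in R\subsetneq Q$. For fixed $x$, the integers $\kappa_Q(x)$ with $Q\ni x$ are distinct. Therefore
\begin{equation}\label{eq:kappa}
\sum_Qe^{-\varepsilon\kappa_Q}\chi_Q\le2/\varepsilon,\qquad0<\varepsilon\le1.
\end{equation}
Put $\delta=cK^{-q}$ and $\delta'=cK^{-q'}$ with $c$ small. We claim that for $G\subseteq Q$,
\begin{align}
\|e^{\delta\kappa_Q}\omega_Q\chi_G\|_\pp&\lesssim(|G|/|Q|)^\delta&&\text{if $q$ is weak or $\textstyle\bigoplus$ is a sum},\label{eq:exp}\\
\|e^{\delta'\kappa_Q}\omega'_Q\|_\cpp&\lesssim1&&\text{if $q$ is strong}.\label{eq:expdual}
\end{align}
Indeed, by Lemma~\ref{lem:split}, Lemma~\ref{lem:RH}(b) applies to $\omega_Q$ with exponent $4\delta$. Sparseness gives $|\{x\in Q:\kappa_Q\ge t\}|\le2^{-t}|Q|$. Splitting $G$ according to the integer part $m$ of $\delta\kappa_Q$, we bound the left side of \eqref{eq:exp} by a constant times
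\[
\sum_{m\ge0}e^{m+1}\min\{|G|/|Q|,2^{-m/\delta}\}^{4\delta}\le(|G|/|Q|)^\delta\sum_{m\ge0}e^{m+1}8^{-m}.
\]
The same argument in $L^\cpp$ proves \eqref{eq:expdual}.

Next, suppose that $0<t_Q\lesssim1$ and $G_Q\subseteq Q$. We claim that there is an $H\ge0$ with
\begin{equation}\label{eq:synth}
\bigoplus_Qt_Q^{\alpha_Q}\omega_Q\chi_{G_Q}\lesssim\Theta(q)H^\alpha,\qquad\int H\le F(P)+\sum_Qt_Q\Big(\frac{|G_Q|}{|Q|}\Big)^\delta .
\end{equation}
Here we require $G_Q=Q$ in the case not covered by \eqref{eq:exp}. When \eqref{eq:exp} holds, we combine it with \eqref{eq:freeze} to get
\[
e^{\delta\kappa_Q}t_Q^{\alpha_Q}\omega_Q\chi_{G_Q}\lesssim H_Q^\alpha,\qquad\int H_Q\le\tau_Q+t_Q(|G_Q|/|Q|)^\delta .
\]
In the remaining case the same is true without the exponential, because $\|\omega_Q\|_\pp\lesssim1$. Let $H=\sum H_Q$. For the supremum, \eqref{eq:synth} is now clear. For the sum, H\"older's inequality with exponents $p(x)$ and $p'(x)$, together with \eqref{eq:kappa}, gives
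\[
\sum_Qe^{-\delta\kappa_Q}\chi_QH_Q^\alpha\le(2/\delta)^{1-\alpha}H^\alpha\lesssim K^{q-1}H^\alpha\qquad\text{on }P.
\]

\emph{Suppose that $q$ is strong.} Let $t_Q=\tau_Q+\delta'\int_Qe^{-\delta'\kappa_Q}F$. By \eqref{eq:kappa}, $\sum t_Q\le3F(P)$. On $Q$ we have
\[
e^{-\delta'\kappa_Q}|\vf|\le(e^{-\delta'\kappa_Q}F)^\alpha\lesssim K^{q'-1}(\delta'e^{-\delta'\kappa_Q}F)^\alpha .
\]
So H\"older's inequality, \eqref{eq:expdual}, and \eqref{eq:freeze} give $a_Q\lesssim K^{q'-1}t_Q^{\alpha_Q}$. Now \eqref{eq:goal} follows from \eqref{eq:synth} with $G_Q=Q$.

\emph{Suppose that $q$ is weak.} Then $p(x)\le4$ on $P$. Let $\mathrm d\mu_k=(2^{-k}v)^{p(x)}\dd x$ on $P$. Put $Q$ in $\calS_k$ if $k$ is the least nonnegative integer with $\mu_k(Q)\le F(Q)$. For $Q\in\calS_k$ and $k\ge1$, minimality and Lemma~\ref{lem:local} give
\begin{equation}\label{eq:level}
F(Q)/16<\mu_k(Q)\le F(Q),\qquad\|v\chi_Q\|_\pp\approx2^kb_Q .
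\end{equation}
Hence Lemma~\ref{lem:RH}(a) applies to $2^{-k}v$ on $Q$. It yields an integer $\Lambda\approx L^q$ such that the cubes of $\calS$ strictly inside $Q$ carry at most the fraction $1-1/\Lambda$ of $\mu_k(Q)$.

Let $Z_{k,m}$ be the set of points that lie in more than $m$ cubes of $\calS_k$. Summing over the maximal cubes of $\calS_k$ gives $\mu_k(Z_{k,0})\le F(P)$ for all $k\ge0$. Iterating the previous estimate, we obtain $\mu_k(Z_{k,m})\le e^{-m/\Lambda}F(P)$ for $k\ge1$. It follows that
\begin{equation}\label{eq:packing}
\sum_{Q\in\calS_k}F(Q)\le16\sum_{m\ge0}\mu_k(Z_{k,m})\lesssim L^qF(P),\qquad k\ge1.
\end{equation}
It also follows that $Z_P:=\bigcup_{k\ge0}Z_{k,4k\Lambda}$ satisfies
\[
\mu_0(Z_P)\le\sum_{k\ge0}16^ke^{-4k}F(P)\lesssim F(P).
\]

For $Q\in\calS_k$ with $k\ge1$, let $G_Q=\{x\in Q:b_Q\omega_Q>2^{-k/2}v\}$. For $Q\in\calS_0$, let $G_Q=\emptyset$. By H\"older's inequality and \eqref{eq:level},
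\[
|G_Q|\le2^{k/2}b_Q\int_Q\omega_Qv^{-1}\lesssim2^{k/2}b_Q\frac{L|Q|}{\|v\chi_Q\|_\pp}\lesssim2^{-k/2}L|Q| .
\]
Since $L^\delta\le K^{1/K}\le2$, this and \eqref{eq:packing} give
\[
\sum_QF(Q)(|G_Q|/|Q|)^\delta\lesssim L^qF(P)\sum_{k\ge1}2^{-k\delta/2}\lesssim(KL)^qF(P).
\]
Apply \eqref{eq:synth} with $t_Q=F(Q)$, and set $H_P=(KL)^{-q}H$. Then $\int H_P\lesssim F(P)$ and
\[
\bigoplus_Qb_Q\omega_Q\chi_{G_Q}\lesssim\Theta(q)KL\,H_P^\alpha .
\]

A point of $P\setminus Z_P$ lies in at most $4k\Lambda$ cubes of $\calS_k$, and in none of $\calS_0$. At such a point, $\bigoplus_Qb_Q\omega_Q\chi_{Q\setminus G_Q}$ is at most $v$ for the supremum. For the sum it is at most $\sum_k4k\Lambda2^{-k/2}v\lesssim K^{q-1}Lv$. Adding the two contributions and multiplying by $K$ proves \eqref{eq:goal}.

\medskip\noindent\emph{Step 3: large cubes.}
Now let $q=p_\infty$, and again put $\delta=cK^{-q}$ and $\delta'=cK^{-q'}$. A large cube $Q$ lies in $B_j$, where $2^j=2\ell(Q)$. Then $g_Q\le4^ng_{B_j}$, and each $j$ arises from at most $4^n$ cubes. Write $a_j=a_{B_j}$ and $\nu_{ji}=\|\omega_{B_j}\chi_{A_i}\|_\pp$. By \eqref{eq:reducing}, for $i\le j$ we have
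\[
\omega_{B_j}\le|\calW_{A_i}\calW_{B_j}^{-1}|_\op\,\omega_{A_i}\lesssim\nu_{ji}\omega_{A_i}\qquad\text{on }A_i.
\]
Therefore
\begin{equation}\label{eq:large}
\bigoplus_{Q\text{ large}}g_Q\lesssim K\sum_{i\ge0}\gamma_i\omega_{A_i},\qquad\text{where }\gamma_i:=\bigoplus_{j\ge i}a_j\nu_{ji}.
\end{equation}
If $q<\infty$, H\"older's inequality gives $\gamma_i^q\lesssim\Theta(q)^q\sum_{j\ge i}e^{\delta(j-i)}a_j^q\nu_{ji}^q$, and Lemma~\ref{lem:growth} gives $\sum_{i\le j}e^{2\delta(j-i)}\nu_{ji}^q\lesssim1$. So for every set $I$ of indices,
\begin{equation}\label{eq:gamma}
\sum_{i\in I}\gamma_i^q\lesssim\Theta(q)^q\sum_{j\ge0}e^{-\delta\dist(j,I)}a_j^q .
\end{equation}
In particular $\|\gamma\|_{\ell^q}\lesssim\Theta(q)\|a\|_{\ell^q}$. This last bound also holds for $q=\infty$, because then $\bigoplus$ is a supremum and $\nu_{ji}\lesssim1$.

\emph{Suppose that $q$ is strong.} We apply Lemma~\ref{lem:growth} to $\omega'_{B_j}$ in $L^\cpp$. With H\"older's inequality it gives
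\[
a_j\le2\sum_{i\le j}\|\omega'_{B_j}\chi_{A_i}\|_\cpp\|\vf\chi_{A_i}\|_\pp\lesssim\Big\|\big(e^{-2\delta'(j-i)/q'}\|\vf\chi_{A_i}\|_\pp\big)_{i\le j}\Big\|_{\ell^q}.
\]
By Lemma~\ref{lem:annuli}, $\|a\|_{\ell^q}\lesssim(\delta')^{-1/q}\approx K^{q'-1}$. By the same lemma, the right side of \eqref{eq:large} has norm at most $CK\|\gamma\|_{\ell^q}\lesssim\Theta(q)K^{q'}$.

\emph{Suppose that $q$ is weak.} Since $a_j\lesssim1$, \eqref{eq:gamma} shows that
\begin{equation}\label{eq:blocks}
\sum_{i\in I}\gamma_i^q\lesssim\Theta(q)^q(\#I+K^q)\qquad\text{for every interval of integers }I.
\end{equation}
In particular $\gamma_i\lesssim K^2$. By Lemma~\ref{lem:growth}, there is a least $i_0\ge0$ with $\|v\chi_{B_{i_0}}\|_\pp>1$, and $\|v\chi_{B_i}\|_\pp\gtrsim e^{c(i-i_0)/L^q}$ for $i\ge i_0$. Let $Z=B_{i_0-1}$, so that $\|v\chi_Z\|_\pp\le1$. For $i\ge i_0$, let $G_i=\{x\in A_i:\gamma_i\omega_{A_i}>v\}$. As in Step 2,
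\[
|G_i|\lesssim\gamma_iL|B_i|/\|v\chi_{B_i}\|_\pp\lesssim K^3e^{-c(i-i_0)/L^q}|B_i| .
\]
If $i\ge\log K$, then $A_i$ is a union of fewer than $4^n$ local cubes of side length $2^{i-1}$, on which $p(x)\le4$ and $K^{p(x)}\approx K^q$. Applying Lemma~\ref{lem:RH}(b) on each of them, and using $K^{1/K}\le2$, we get
\[
\|\omega_{A_i}\chi_{G_i}\|_\pp\lesssim e^{-c(i-i_0)/(KL)^q}.
\]
For $i_0\le i<\log K$ this bound is trivial, as its right side is comparable to $1$.

Let $h_0=\sum_{i\ge i_0}\gamma_i\omega_{A_i}\chi_{G_i}$. Cut the indices $i\ge i_0$ into intervals of length $\lceil(KL)^q\rceil$, and use \eqref{eq:blocks} on each. With Lemma~\ref{lem:annuli} this gives $\|h_0\|_\pp\lesssim\Theta(q)KL$. Outside $Z$, the right side of \eqref{eq:large} is at most $K(v+h_0)$. So (a) holds for the large cubes with $h=h_0/(\Theta(q)KL)$.
\end{proof}

\section{Extremal weights}\label{sec:examples}

We first construct examples for a constant exponent. Bu, Yang, and Yuan \cite{BYY26a,BYY26b} obtained matrix lower bounds from a Cantor set, two scalar weights, and a monotone function that produces a commutator with positive kernel. We combine this mechanism with flat-topped peaks in the spirit of \cite{LLOR24a,LLOR24b}, and adjust the widths of the peaks to the second weight $v$.

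\begin{proposition}\label{prop:examples}
Let $1\le q<\infty$, let $K$ be large, and let $L\ge1$. Put $\Phi=\min\{K^2L,K^{q'}\}$. Let $(S,d,\Psi)$ be $(M,1,\Phi)$ or $(R_1,2,K^{q-1}\Phi)$. Then there are weights with $[W]_{\calA_q}\lesssim K$ and $[v]_{\calA_q}\lesssim L$, an admissible $\vf\ne0$, a number $t>0$, and a bounded set $G\subseteq\R^n$ such that
\[
S_W\vf>tv\text{ a.e.\ on }G,\qquad\|tv\chi_G\|_q\gtrsim\Psi\|\vf\|_q .
\]
The weights and their inverses are bounded, and are constant outside $[-4,4]^n$. If $L=1$, then $v$ is constant. The constants depend only on $n$ and an upper bound for $q$.
\end{proposition}

\begin{proof}
We take $n=1$ until the last step.

\medskip\noindent\emph{Step 1: the Cantor set.}
Put $\delta=K^{-q}$ and $\delta'=K^{-q'}$, so that $\delta'=0$ if $q=1$. Define $s$ and $\rho$ by
\[
2s=1-\delta/q-\delta'/q',\qquad\rho^s=1/2 .
\]
Since $K$ is large, $1/8\le\rho\le1/4$. Let $\calI_0=\{[2,3]\}$, and obtain $\calI_{k+1}$ by keeping the two end intervals of relative length $\rho$ of each $I\in\calI_k$. Let $E_k=\bigcup\calI_k$ and $\calC=\bigcap E_k$. Let $\theta:\R\to[0,1]$ be the Cantor function of $\calC$. It is nondecreasing and $s$-H\"older continuous, it is locally constant off $\calC$, and it increases by $|I|^s=2^{-k}$ on each $I\in\calI_k$.

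For a large integer $N$, chosen below, let
\[
\Delta(x)=\min\{1,\max\{\dist(x,\calC),\rho^N\}\}.
\]
Given an interval $J$, write $D=\sup_J\Delta$. We claim that
\begin{equation}\label{eq:cantor}
|\{x\in J:\Delta(x)\le t\}|\lesssim(t/D)^{1-s}|J|\quad(t>0),\qquad\osc_J\theta\lesssim D^s .
\end{equation}
If $\rho^k\lesssim|J|$, then $3J$ meets at most $C2^k|J|^s$ intervals of $\calI_k$. Hence
\[
|\{x\in J:\dist(x,\calC)\le t\}|\lesssim t^{1-s}|J|^s\qquad\text{for }t\le\min\{1,|J|\}.
\]
The first claim is trivial unless $t<D/2$ and the set is nonempty. In that case $|J|\ge D/2$, and the claim follows. Taking $t=D$ in the last display when $D<\min\{1,|J|\}$ shows that $D\gtrsim\min\{1,|J|\}$ always. This gives the second claim.

Summing \eqref{eq:cantor} over $t=2^{-j}D$, and using it once more with $t=\rho^N$, we get
\begin{equation}\label{eq:power}
\fint_J\Delta^{s-1+\varepsilon}(1+\varepsilon^{-1}\chi_{E_N})\lesssim\varepsilon^{-1}D^{s-1+\varepsilon},\qquad0<\varepsilon\le1-s.
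\end{equation}
Put $\beta=(1-s-\delta')/q'$ and $\eta=(1-s)L^{-q}$, and define
\[
\sigma=\Delta^\beta(\chi_{\R\setminus E_N}+K^{-1}\chi_{E_N}),\qquad v^q=\rho^{-N\eta}\Delta^{s-1+\eta}.
\]
By \eqref{eq:power}, $[v^q]_{A_1}\lesssim L^q$, so $[v]_{\calA_q}\lesssim L$. If $L=1$, then $v$ is constant. Also by \eqref{eq:power}, or trivially if $q=1$,
\begin{equation}\label{eq:sigma}
\sup_J\sigma\le D^\beta,\qquad\Big(\fint_J\sigma^{-q'}\Big)^{1/q'}\lesssim KD^{-\beta}.
\end{equation}
In particular $[\sigma]_{\calA_q}\lesssim K$.

For $I\in\calI_k$ with $k\le N-3$, let $I^\circ$ be the middle quarter of $I$. These intervals are disjoint, and $|I|/8\le\Delta\le|I|$ on $I^\circ$.

\medskip\noindent\emph{Step 2: the peaks.}
Until further notice, let $N=\lfloor\min\{(KL)^q,K^{q'}\}\rfloor$, so that $KN^{1/q}\approx\Phi$. For $I\in\calI_k$ with $k\le N-3$, let $c_I$ be the center of $I$, and let $\varepsilon_k=\rho^{(N-k)\eta}$. Let $I^*$ be the interval with center $c_I$ and length $\varepsilon_k|I^\circ|$. Define
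\[
\psi_I(x)=\frac1{\varepsilon_k}\chi_{I^*}(x)+\frac{\delta|I|}{8|x-c_I|}\chi_{I^\circ\setminus I^*}(x).
\]
Since $\log(1/\varepsilon_k)\lesssim N\eta\le1/\delta$, we have $\int\psi_I\lesssim|I|$. Moreover $\psi_I\le\min\{1/\varepsilon_k,|I|/|x-c_I|\}$. By these two facts, $M\psi_I$ obeys the same pointwise bound up to a constant. Thus $M\psi_I\lesssim1+\psi_I/\delta$, and
\begin{equation}\label{eq:peak}
[1+\lambda\psi_I]_{A_1}\lesssim K^q\qquad\text{for }0\le\lambda\le1/\delta .
\end{equation}
The widths were chosen so that
\begin{equation}\label{eq:tops}
v^q\approx|I|^{s-1}/\varepsilon_k\text{ on }I^*,\qquad\sum_{I\in\calI_k}\int_{I^*}v^q\approx1 .
\end{equation}

Call $J$ \emph{short} if it meets some $I^\circ$ with $|J|\le|I|/16$. Then $J$ lies in the central gap of $I$ and meets no other peak. On $J$, the function $\theta$ is constant, and $\Delta$ and $\sigma$ are comparable to constants. If $J$ is not short, then every $I$ with $I^\circ\cap J\ne\emptyset$ satisfies
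\begin{equation}\label{eq:long}
|I|<16|J|,\qquad|I|/8\le D\le17|J| .
\end{equation}

Our test function is $f=K\rho^{N(s-1)}\chi_{E_N}$. Since $|E_N|=\rho^{N(1-s)}$ and $N\delta'\le1$,
\[
\|\sigma f\|_q=\rho^{-N\delta'/q'}\approx1,\qquad\int_If=K|I|^s\quad(I\in\calI_k,\ k\le N).
\]

\medskip\noindent\emph{Step 3: the maximal operator.}
Let $w=\sigma(1+\sum_I\psi_I)^{1/q}$. On short intervals, the $\calA_q$ expression of $w$ is at most $CK$ by \eqref{eq:peak}. For any other $J$, the intervals $I^\circ$ that meet $J$ are disjoint subsets of $9J$. So $\fint_J\sum_I\psi_I\lesssim1$, and \eqref{eq:sigma} gives the same bound. Thus $[w]_{\calA_q}\lesssim K$.

We have $\|wf\|_q=\|\sigma f\|_q\approx1$, and on each $I^*$,
\[
wMf\gtrsim|I|^\beta\varepsilon_k^{-1/q}K|I|^{s-1}\gtrsim Kv .
\]
By \eqref{eq:tops}, $G=\bigcup I^*$ satisfies $\|Kv\chi_G\|_q\approx KN^{1/q}\approx\Phi$. So we can take $W=w$ and $\vf=wf$.

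\medskip\noindent\emph{Step 4: the Hilbert transform.}
If $q\le2$, keep $N$, $v$, and $f$ as above, and let $m=\lfloor1/(4\delta)\rfloor$. Let $\calI'$ be the union of the generations $\calI_k$ for which $k$ is a positive multiple of $m$ and $k\le N-3$. As $N\ge\lfloor1/\delta\rfloor$, the number of these generations is comparable to $N\delta$. If $q>2$, take instead $N=\lfloor K^q\rfloor$ and $v=1$; there are then no peaks and no short intervals. Define
\[
w^q=\begin{cases}\Delta^{s-1+\delta}\big(1+\delta^{-1}\sum_{I\in\calI'}\psi_I\big),&q\le2,\\ \Delta^{s-1+\delta}(1+\delta^{-1}\chi_{E_N}),&q>2.\end{cases}
\]
If $J$ is not short, then
\begin{equation}\label{eq:wavg}
\fint_Jw^q\lesssim K^qD^{s-1+\delta}\le K^q\inf_Jw^q .
\end{equation}
In view of \eqref{eq:power}, only the peaks need checking. At most $C2^k|J|^s$ peaks of generation $k$ meet $J$, and together they contribute at most $C\delta^{-1}|J|^{s-1}\rho^{k\delta}$. By \eqref{eq:long}, we sum this over multiples $k$ of $m$ with $\rho^k\le8D$, and we have $|J|\gtrsim D$. The sum is geometric with ratio $\rho^{m\delta}\le\rho^{1/8}$, which proves \eqref{eq:wavg}. Together with \eqref{eq:peak}, this gives $[w]_{\calA_q}\lesssim K$.

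Now let
\[
V=\begin{pmatrix}w&K^{-1}w\theta\\0&\sigma\end{pmatrix},\qquad W=(V^*V)^{1/2}.
\]
Then $|W\vu|=|V\vu|$ and $|W(x)W^{-1}(y)|_\op=|V(x)V^{-1}(y)|_\op$. The matrix $V(x)V^{-1}(y)$ is upper triangular, with entries
\[
\frac{w(x)}{w(y)},\qquad\frac{\sigma(x)}{\sigma(y)},\qquad\frac{w(x)(\theta(x)-\theta(y))}{K\sigma(y)} .
\]
We have already estimated the first two. The third vanishes on short intervals. On the other intervals, by \eqref{eq:cantor}, \eqref{eq:sigma}, and \eqref{eq:wavg}, it contributes at most $CKD^{(s-1+\delta)/q+s-\beta}$. The exponent of $D$ is zero by the choice of $s$. Hence $[W]_{\calA_q}\lesssim K$.

For $f\ge0$, let $\vg=(-K^{-1}\theta f,f)$ and $\vf=W\vg$. Then $|\vf|=\sigma f$, and the first component of $VR_1\vg$ shows that
\[
(R_1)_W\vf\ge K^{-1}w\,\Gamma f,\qquad\text{where }\Gamma f(x):=\int\frac{\theta(x)-\theta(y)}{x-y}f(y)\dd y .
\]
The kernel of $\Gamma$ is nonnegative. Let $x\in E_k$ and $j<k$. Within the interval of $\calI_j$ that contains $x$, consider the interval of $\calI_{j+2}$ farthest from $x$. A whole interval of $\calI_{j+2}$ separates it from $x$, so the kernel is at least $\rho^{j(s-1)}/4$ on it. These intervals are disjoint for different $j$, so
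\begin{equation}\label{eq:commutator}
\Gamma f\ge\frac14\sum_{j<k}\rho^{j(s-1)}\min_{I\in\calI_{j+2}}\int_If\qquad\text{on }E_k .
\end{equation}

Let $q\le2$, and let $I\in\calI'$ belong to generation $k$. Since $2s-1\le-\delta/q$, the last $m$ terms of \eqref{eq:commutator} give $\Gamma f\gtrsim K\delta^{-1}|I|^{-\delta/q}$ on $I$. By \eqref{eq:tops}, $w\gtrsim K|I|^{\delta/q}v$ on $I^*$. Thus $(R_1)_W\vf\gtrsim K^{q+1}v$ on $G=\bigcup_{I\in\calI'}I^*$. Since $\|\vf\|_q\approx1$ and
\[
\|K^{q+1}v\chi_G\|_q\approx K^{q+1}(N\delta)^{1/q}\approx K^{q-1}\Phi,
\]
this case is complete.

For $q>2$ we use the test function
\[
f=\sum_{k\le N-3}\sum_{I\in\calI_k}|I|^{s-1+\delta'/q'}\chi_{I^\circ}.
\]
Then $\sigma f\approx|I|^{(s-1)/q}$ on $I^\circ$, so $\|\vf\|_q\approx N^{1/q}\approx K$. Since $N\gtrsim1/\delta'$, for $j\le N/2$ and $I\in\calI_{j+2}$ we have
\[
\int_If\approx2^{-j}\sum_{k=j+2}^{N-3}\rho^{k\delta'/q'}\gtrsim K^{q'}\rho^{j(s+\delta'/q')}.
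\]
So each term of \eqref{eq:commutator} with $j\le N/2$ is at least $cK^{q'}\rho^{-j\delta/q}$, and $\Gamma f\gtrsim K^{q+q'}$ on $G=E_N$. On this set $w$ is constant, and $\|w\chi_G\|_q\approx K$. We obtain the lower bound $K^{q+q'-1}=K^{q-1}\Phi$.

\medskip\noindent\emph{Step 5: higher dimensions.}
Much as in \cite{CL26}, we compose the weights with $x\mapsto|x|_\infty$. This map sends normalized Lebesgue measure on a cube $Q$ to a measure on an interval of length $\ell(Q)$ with density at most $2n/\ell(Q)$. So the characteristics grow by a factor of at most $2n$.

On the box $[2,3]\times[0,1]^{n-1}$ we have $|x|_\infty=x_1$. We extend $f$ to this box as a function of $x_1$, and by zero elsewhere, and we replace $G$ by $G\times[0,1]^{n-1}$. The lower bound for $M$ persists, using cubes inside the box. The commutator of $R_1$ with $\theta(x_1)$ has a nonnegative kernel on the box, and for $x$ in the box and $y_1\in[2,3]$,
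\[
\int_{[0,1]^{n-1}}\frac{|x_1-y_1|}{|x-y|^{n+1}}\dd y_2\cdots\mathrm dy_n\gtrsim\frac1{|x_1-y_1|}.
\]
So the lower bound for $R_1$ persists as well.
\end{proof}

The next lemma moves these examples to a variable exponent.

\begin{lemma}\label{lem:transplant}
Let $1/\pp\in LH(\R^n)$ and $q=p(x_0)\in(1,\infty)$. For any function $g$, write $g_\varepsilon(x)=g((x-x_0)/\varepsilon)$. Suppose that $W$ and $W^{-1}$ are bounded and constant outside $[-4,4]^n$, and let $g$ be bounded with compact support. Then for all sufficiently small $\varepsilon>0$,
\[
[W_\varepsilon]_{\calA_\pp}\lesssim[W]_{\calA_q},\qquad\|g_\varepsilon\|_\pp\approx\varepsilon^{n/q}\|g\|_q,
\]
with constants depending only on $n$ and $\pp$.
\end{lemma}
\begin{proof}
For small $\varepsilon$ we have $\varepsilon^{n\alpha(x)}\approx\varepsilon^{n/q}$ on the support of $g_\varepsilon$. By a change of variables and dominated convergence, $\|\varepsilon^{-n\alpha}g_\varepsilon\|_\pp\to\|g\|_q$. This proves the second claim.

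Choose $\Lambda$ with $\Lambda^{-1}\le|W(x)W^{-1}(y)|_\op\le\Lambda$. Then choose $0<r<1$ so that $\Lambda^{2|p(x)-q|+2|p'(x)-q'|}\le2$ when $|x-x_0|_\infty\le5r$. Let $\varepsilon\le r$ and $B=x_0+\varepsilon[-4,4]^n$. On cubes that miss $B$, the $\calA_\pp$ expression of $W_\varepsilon$ is at most $[1]_{\calA_\pp}$.

Suppose that $Q$ meets $B$ and $\ell(Q)\le r$. If $\Lambda^{-1}\le h\le\Lambda$ and $\lambda=(\fint_Qh^q)^{1/q}$, then $(h/\lambda)^{p(x)}\le2(h/\lambda)^q$ on $Q$. Hence $\|h\chi_Q\|_\pp\lesssim\lambda|Q|^{\alpha_Q}$ by \eqref{eq:freeze}. The same holds for $\cpp$ and $q'$. Applying this first in $y$ and then in $x$ bounds the expression on $Q$ by $C[W]_{\calA_q}$.

Finally, for $\ell(Q)>r$ we use
\[
|W_\varepsilon(x)W_\varepsilon^{-1}(y)|_\op\le(1+\Lambda\chi_B(x))(1+\Lambda\chi_B(y)).
\]
For small $\varepsilon$ we have $\Lambda\|\chi_B\|\le r^n\le\|\chi_Q\|$ in both $L^\pp$ and $L^\cpp$. So the expression on $Q$ is at most $4[1]_{\calA_\pp}$.
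\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:B}}
If $p\equiv\infty$, then $\|M_W\vf\|_\infty\le[W]_{\calA_\infty}\|\vf\|_\infty$ by definition, and there is nothing else to prove. So let $p_-<\infty$. The strong-type estimates follow from Lemma~\ref{lem:domination} and Proposition~\ref{prop:main}(b).

For the weak-type estimates, note that if $0\le g\le\Psi(v+h)$ outside $Z$, then $\{g>2\Psi v\}\subseteq Z\cup\{v<h\}$. Hence
\begin{equation}\label{eq:toweak}
\|v\chi_{\{g>2\Psi v\}}\|_\pp\le\|v\chi_Z\|_\pp+\|h\|_\pp .
\end{equation}
Proposition~\ref{prop:main}(a) applies to every positive multiple of $v$. So \eqref{eq:toweak} gives
\[
\Big\|\bigoplus_{Q\in\calS}g_Q\Big\|_{\pp,v}\lesssim\max_q\Theta(q)\Phi(q)\|\vf\|_\pp .
\]
Since $\Phi$ is nonincreasing, Lemma~\ref{lem:domination} yields \eqref{eq:BM} and \eqref{eq:BT}.

For optimality we may assume that $K$ is large, as constant weights suffice otherwise. If $\pp$ is constant, we use Proposition~\ref{prop:examples}. If not, we use the continuity of the bounds in $q$ to choose $q\in(p_-,p_+)$ at which the relevant maximum is attained up to a factor $2$. For $M$ we can also require $q\le p_-+1$. Since $\alpha$ is continuous, $q=p(x_0)$ for some $x_0$.

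Now apply Lemma~\ref{lem:transplant} to the weights $W$ and $v$ and to the functions $|\vf|$ and $v\chi_G$ of Proposition~\ref{prop:examples}. As $M$ and $R_1$ commute with translations and dilations, this gives the lower bounds for \eqref{eq:BM} and \eqref{eq:BT}. For the strong-type estimates we take $L=K^{q'}$ in Proposition~\ref{prop:examples}, so that $\Phi=K^{q'}$. Larger $d$ are obtained by adding an identity block to $W$.\hfill\qed

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}
We need two lemmas for the necessary conditions. The first expands the reciprocal of the kernel in a Fourier series, an idea that goes back to Janson \cite{Ja78}.

\begin{lemma}\label{lem:necW}
Let $\pp$ be any exponent function. If $M$ or $R_1$ is of weak type on $L^\pp_W$, then $W\in\calA_\pp$.
\end{lemma}
\begin{proof}
Let $\vf$ be admissible and supported in $Q$, and suppose that $\vu=\fint_QW^{-1}\vf$ is nonzero. By Lemma~\ref{lem:average}, it suffices to show that $\||W\vu|\chi_Q\|_\pp\lesssim\|\vf\|_\pp$. For $M$ this is immediate, since $M_W\vf>|W\vu|/2$ on $Q$.

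For $R_1$, let $k(z)=z_1/|z|^{n+1}$, $z_0=(\pm3,0,\dots,0)$, and $Q'=Q+\ell(Q)z_0$. The function $1/k$ is smooth near $z_0+[-1,1]^n$, so it agrees there with a smooth periodic function. We expand the latter in a real Fourier series and evaluate it at $(x-y)/\ell(Q)$. This gives
\[
|Q|^{-1}=k(x-y)\sum_mc_m\varphi_m(x)\psi_m(y),\qquad x\in Q',\ y\in Q .
\]
Here $\varphi_m$ and $\psi_m$ take values in $[-1,1]$, $c_m>0$, and $\Sigma:=\sum c_m^{1/2}\lesssim1$. Thus $|W\vu|\le\sum c_m(R_1)_W(\psi_m\vf)$ on $Q'$. It follows that $Q'$ is covered by the sets
\[
\big\{(R_1)_W(\psi_m\vf)>|W\vu|/(2\Sigma c_m^{1/2})\big\}.
\]
Applying the weak-type inequality to each set and summing, we obtain $\||W\vu|\chi_{Q'}\|_\pp\lesssim\Sigma^2\|\vf\|_\pp$. In particular $W\vu\chi_{Q'}$ is admissible. We repeat the argument for this function, with $Q$ and $Q'$ interchanged, to get $\||W\vu|\chi_Q\|_\pp\lesssim\|\vf\|_\pp$.
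\end{proof}

\begin{lemma}\label{lem:necp}
Let $1/\pp\in LH(\R^n)$. If $M$ or $R_1$ is of strong type on $L^\pp_W$, then $p_->1$. If $R_1$ is of weak type on $L^\pp_W$, then $p_+<\infty$.
\end{lemma}
\begin{proof}
Let $S$ be the operator in question. Taking $\vf=gW\ve_1$ and $\vu=t\ve_1$ reduces the problem to the scalar weight $w=|W\ve_1|$. Almost every $x_0$ is a density point of $D=\{w(x_0)/2\le w\le2w(x_0)\}$. Fix such a point, and let $q=p(x_0)$. For each bounded set $E$ of positive measure and all small $\varepsilon$, log-H\"older continuity gives
\begin{equation}\label{eq:blowup}
\|\chi_{x_0+\varepsilon E}\|_\pp\lesssim(\varepsilon^n|E|)^{1/q},\qquad\|\chi_{x_0+\varepsilon E}\|_\cpp\lesssim(\varepsilon^n|E|)^{1/q'},
\end{equation}
with constants independent of $x_0$ and $E$.

Let $\varphi=\chi_{[0,1]^n}$ and $D_\varepsilon=(D-x_0)/\varepsilon$. Since $S$ is bounded on $L^2$, the functions $h_\varepsilon=\chi_{D_\varepsilon}|S(\varphi\chi_{D_\varepsilon})|$ converge to $|S\varphi|$ in $L^2$ as $\varepsilon\to0$. We test the hypothesis on $g=\chi_D\varphi((\cdot-x_0)/\varepsilon)$.

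If $S$ is of strong type, then H\"older's inequality and \eqref{eq:blowup} give $\int_Eh_\varepsilon\lesssim|E|^{1/q'}$. Hence $\int_E|S\varphi|\lesssim|E|^{1/q'}$, uniformly in $x_0$ and $E$. If $p_-=1$, we can let $q\to1$ and conclude that $S\varphi\in L^1$, which is false.

If $R_1$ is of weak type, take $E=\{|R_1\varphi|>t\}$. This set is bounded and has positive measure for every $t>0$. In the same way we get $t|E\cap\{h_\varepsilon>t\}|\lesssim|E|^{1/q'}$, and hence $t|E|^{1/q}\lesssim1$. If $p_+=\infty$, we can let $q\to\infty$ and then $t\to\infty$ to reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $W\in\calA_\pp$, and let $K=L=\max\{2,[W]_{\calA_\pp}\}$. For $\vu\ne0$, the weight $v=|W\vu|$ satisfies $[v]_{\calA_\pp}\le L$ by Lemma~\ref{lem:split}. So Theorem~\ref{thm:B} proves sufficiency in all four parts. Since strong type implies weak type and $R_1$ is a Calder\'on--Zygmund operator, Lemmas~\ref{lem:necW} and \ref{lem:necp} give the remaining implications.
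\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}\label{sec:proofC}
By Lemma~\ref{lem:average}, $W\in\calA_\pp$. Let $\calQ$ be a finite family of disjoint cubes, and let $G=\sum_{Q\in\calQ}|WV_Q|_\op\chi_Q$ with constant matrices $V_Q$. We claim that there is an $\varepsilon>0$, independent of $G$, such that
\begin{align}
\|G\|_\pp&\le2dC_0\|G\chi_E\|_\pp&&\text{if }|E\cap Q|\ge|Q|/2\text{ for all }Q\in\calQ,\label{eq:C1}\\
\|G\chi_E\|_\pp&\lesssim\eta^\varepsilon\|G\|_\pp&&\text{if }|E\cap Q|\le\eta|Q|\text{ for all }Q\in\calQ.\label{eq:C2}
\end{align}
For \eqref{eq:C1}, apply \eqref{eq:strongA} to $\sum_QWV_Q\ve_i\chi_{E\cap Q}$ and sum over $i$. By the Fatou property, \eqref{eq:C1} extends to countable families.

For \eqref{eq:C2}, apply Lemma~\ref{lem:chain} in each $Q$ with the same $J$, and let $\Omega_j$ be the union of the resulting sets. By \eqref{eq:modular}, disjointly supported functions satisfy $\|g_1\|_\pp^{p_+}+\|g_2\|_\pp^{p_+}\le\|g_1+g_2\|_\pp^{p_+}$. Combining this with \eqref{eq:C1} for the cubes of $\Omega_j$ and the set $\Omega_j\setminus\Omega_{j-1}$, we get
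\[
\|G\chi_{\Omega_{j-1}}\|_\pp^{p_+}\le\big(1-(2dC_0)^{-p_+}\big)\|G\chi_{\Omega_j}\|_\pp^{p_+}.
\]
Iterating this proves \eqref{eq:C2}.

Now let $\vf$ be admissible with $\|\vf\|_\pp\le1$, let $v=|W\vu|$ with $\vu\ne0$, and let $\calS$ be sparse. We discard the cubes with $g_Q=0$. The estimates \eqref{eq:C1} and \eqref{eq:C2} apply to $\sum_{Q\in\calQ}v\chi_Q$. By \eqref{eq:john}, they also apply to $\sum_{Q\in\calQ}g_Q$, up to constants. Since the columns of $U_Q$ lie in $\mathcal K_Q$, \eqref{eq:strongA} also gives
\begin{equation}\label{eq:C3}
\Big\|\sum_{Q\in\calQ}g_Q\Big\|_\pp\lesssim1 .
\end{equation}

Let $m_Q$ be a median of $g_Q/v$ on $Q$. By \eqref{eq:john}, H\"older's inequality, and Lemma~\ref{lem:split},
\[
\fint_Q\frac{g_Q}v\fint_Q\frac v{g_Q}\lesssim[W]_{\calA_\pp}^2 .
\]
The second average is at least $1/(2m_Q)$, so $\fint_Qg_Q/v\lesssim m_Q$.

Put $Q$ in $\calS_k$ if $k$ is the least nonnegative integer with $m_Q>2^{-k}$. Let $\calS_{k,l}$, $l\ge0$, be the generations of $\calS_k$, starting from its maximal cubes, and let $Z_{k,l}=\bigcup\calS_{k,l}$. On at least half of each $Q\in\calS_k$ we have $v\le2^kg_Q$. So \eqref{eq:C1} and \eqref{eq:C3} give $\|v\chi_{Z_{k,0}}\|_\pp\lesssim2^k$. By sparseness and \eqref{eq:C2},
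\begin{equation}\label{eq:C4}
\|v\chi_{Z_{k,l}}\|_\pp\lesssim2^{k-\varepsilon l}.
\end{equation}
With $\Lambda=\lceil2/\varepsilon\rceil$, the set $Z=\bigcup_{k\ge0}Z_{k,k\Lambda}$ therefore satisfies $\|v\chi_Z\|_\pp\lesssim1$.

For $k\ge1$ and $Q\in\calS_k$ we have $m_Q\le2^{1-k}$. Hence $E_Q=\{x\in Q:g_Q>2^{-k/2}v\}$ has measure at most $C2^{-k/2}|Q|$, and $g_Q\le2^{1-k}v$ on at least half of $Q$. By \eqref{eq:C2}, \eqref{eq:C1}, and \eqref{eq:C4},
\[
\Big\|\sum_{Q\in\calS_{k,l}}g_Q\chi_{E_Q}\Big\|_\pp\lesssim2^{-\varepsilon k/2}2^{-k}\|v\chi_{Z_{k,l}}\|_\pp\lesssim2^{-\varepsilon k/2-\varepsilon l}.
\]
Thus $h=\sum_{k\ge1}\sum_{Q\in\calS_k}g_Q\chi_{E_Q}$ satisfies $\|h\|_\pp\lesssim1$. A point outside $Z$ lies in at most $k\Lambda$ cubes of $\calS_k$, so there
\[
\sum_{Q\in\calS}g_Q\le\sum_{k\ge1}k\Lambda2^{-k/2}v+h\lesssim v+h .
\]
All constants are independent of $\vu$. So \eqref{eq:toweak}, applied to all positive multiples of $\vu$, gives $\|\sum_{Q\in\calS}g_Q\|_{\pp,v}\lesssim1$. Lemma~\ref{lem:domination} completes the proof.\hfill\qed

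\end{document}
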